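\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HN}{\mathbb{H}_N}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pot}{\mathbin{\widehat{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
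\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Div}{div}

\title{Transport maps for multimatrix models:\\ a short proof of the asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jekel, Nikitopoulos and Parraud proved that, for a smooth perturbation of the quadratic potential, a map transporting independent GUE matrices to the associated multimatrix model has an expansion in powers of $1/N^2$, uniformly in operator norm and with noncommutative smooth coefficients. We give a short proof. The Poisson equation behind the transport is solved order by order with the free Langevin equation, and the remainder is controlled by a classical gradient bound. The only combinatorial input is one identity for noncrossing pairings. The proof also shows that their bound $1/(4k+5)$ on the Hessian of the perturbation, imposed to reach order $k$, can be replaced by $1$.
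\end{abstract}

\tableofcontents

\section{Introduction}

Let $\HN=\M_N(\C)_{\sa}^d$ be the space of $d$-tuples of Hermitian $N\times N$ matrices, and let $\tr_N$ be the normalized trace. Given a noncommutative function $V$ of $d$ variables, the multimatrix model with potential $V$ is the random element $Y^N$ of $\HN$ with law
\[
d\mu_V^N(H)=\frac{1}{Z_V^N}\,e^{-N^2\tr_N V(H)}\,dH .
\]
The potential $\frac12\sum_i X_i^2$ gives a tuple $G^N$ of independent GUE matrices.

Expansions of such models in powers of $1/N^2$ go back to the physics literature on the enumeration of maps \cite{BIPZ}. For small polynomial perturbations of the quadratic potential, they were established by Guionnet and Maurel-Segala \cite{GMS,MS}. Guionnet and Shlyakhtenko studied convex potentials through the free Langevin equation \cite{GS09}, and later constructed transport maps between the limiting laws \cite{GS14}. Transport along a path of convex potentials was developed in \cite{DGS,JLS}; see \cite{BFG} for the case of one matrix.

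Jekel, Nikitopoulos and Parraud \cite{JNP} recently expanded the transport map itself to any order. We give a shorter proof of their main theorem, under a weaker hypothesis. Their spaces $\cC^r=\cC^r(X_1,\dots,X_d)$, their seminorms, and the number $\kappa$, which measures the Hessian of $\tr W$, are recalled in \S\ref{sec.spaces}.

\begin{theorem}\label{thm.main}
Let $k\geq 0$ and $V=\frac12\sum_{i=1}^d X_i^2+W$, where $W\in\cC^{4k+7}$ is self-adjoint and
\[
\max_{1\leq j\leq 4k+7}\norm{W}_{j,\infty}<\infty,\qquad \kappa<1 .
\]
There are maps $T^{(N)}\colon\HN\to\HN$ such that $T^{(N)}(G^N)$ has law $\mu_V^N$, functions $T^0\in(\cC^k)^d$ and $T^m\in(\cC^{k+1-m})^d$ for $1\leq m\leq k$, and a constant $C=C_{V,k}$ such that, for all $N\geq1$,
\begin{equation}\label{eq.main}
\sup_{H\in\HN}\Big\lVert T^{(N)}(H)-\sum_{m=0}^k\frac{T^m(H)}{N^{2m}}\Big\rVert\leq\frac{C}{N^{2k+2}} .
\end{equation}
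Moreover, $\norm{T^0-\id}_{\cC^k,\infty}\leq C$ and $\norm{T^m}_{\cC^{k+1-m},\infty}\leq C$ for $1\leq m\leq k$.
\end{theorem}

In \cite{JNP} this is proved for $\kappa<1/(4k+5)$, and the introduction there raises the question of whether $\kappa<1$ is enough. The other hypotheses and the conclusions are the same. So is the map $T^{(N)}$, which comes from \cite{DGS,JLS}. Put $w=\tr W$, and let $L_s^N$ be the Langevin generator of the potential $\frac12\sum_iX_i^2+sW$. Then $T^{(N)}$ is the flow, for $0\leq s\leq1$, of the field $-\nabla\phi^N_s$, where $L^N_s\phi_s^N=-w+\text{const}$.

The proof in \cite{JNP} writes $\phi^N_s$ as an expectation over a matrix Brownian motion, decomposes that motion in the Haar basis, and extends Parraud's expansion \cite{Par} to smooth functions of infinitely many GUE matrices. We expand the equation instead of the expectation. On trace polynomials one has $L^N_s=L_s+N^{-2}\Delta'$, with $L_s$ and $\Delta'$ independent of $N$ \cite{Ceb,DHK}. We solve
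\[
L_s\phi^0=-w+\text{const},\qquad L_s\phi^{m+1}=-\Delta'\phi^m+\text{const}.
\]
Then $\sum_{m\leq k}N^{-2m}\phi^m$ solves the matrix equation up to an error of order $N^{-2k-2}$, and an elementary gradient bound turns this into an estimate in operator norm. No noncommutative function is evaluated on a matrix Brownian motion. This removes the Haar basis and its weights, the tail and integrability estimates, and the expansion theorem for GUE matrices.

Two observations make this work with the stated regularity.
\begin{itemize}[itemsep=2pt]
\item We keep each $\phi^m$ as a function of both $X$ and the free noise, and average over the noise only at the end. Inverting $L_s$ then costs no derivatives, and applying $\Delta'$ costs four. Both this last fact and the final averaging follow from one identity, Lemma \ref{lem.split}.
\item We absorb the linear part of the drift into the noise. Derivatives of every order of the Langevin solution then satisfy the same linear inequality, with coefficient $\kappa$, and stay bounded in time. This is why the condition on $\kappa$ does not depend on $k$.
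\end{itemize}

Several ingredients are borrowed. Projective tensor norms, and the idea of treating the Langevin solution as a smooth function of its noise, are from \cite{JNP}. Multilinear trace polynomials are used as derivatives in \cite{JLS}, and variables indexed by a Hilbert space in \cite{Jek}. The interpolation between correlated copies of the noise in Lemma \ref{lem.split} is the device of \cite{Par}, in the combinatorial form given in \cite{Jek}. Solving for the corrections by repeatedly inverting the limiting operator is familiar from \cite{GMS,MS}, and from \cite{CST} for mean-field particle systems. We use no result of \cite{JNP}, only its definitions, and we do not revisit its applications to expected traces and strong convergence.

The sections are arranged as follows.
\begin{itemize}[itemsep=0pt]
\item \S\ref{sec.standard} fixes notation and lists the standard facts we need.
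\item \S\ref{sec.smooth} sets up the calculus of noncommutative smooth functions.
\item \S\ref{sec.expansion} proves the splitting identity and compares the matrix and free Laplacians.
\item \S\ref{sec.SDE} solves the free Langevin and Poisson equations.
\item \S\ref{sec.transport} constructs the transport map and proves Theorem \ref{thm.main}.
\end{itemize}
Constants $C$ may change from line to line. They never depend on $N$, on the parameters $s$ and $t$, or on the point of evaluation.

\section{Standard definitions}\label{sec.standard}

\subsection{Free probability}

Throughout, $(\cA,\tau)$ is a von Neumann algebra with separable predual and a faithful normal tracial state. For $x,y\in\cA^d$, put $\norm{x}=\max_i\norm{x_i}$ and $\ip{x,y}=\sum_i\tau(x_iy_i)$.

Given a separable real Hilbert space $K$, let $\cA_K$ be the tracial free product of $\cA$ with the algebra generated by a semicircular system $(S(h))_{h\in K}$ of covariance $\ip{h,h'}$. Let $E_\cA\colon\cA_K\to\cA$ be the trace-preserving conditional expectation. We extend $S$ linearly, and the inner product bilinearly, to the complexification $K_\C$. The following facts are standard \cite{VDN,NS}. One has $\norm{S(h)}\leq2\norm{h}$ and $\cA_{K_1\oplus K_2}=(\cA_{K_2})_{K_1}$. An isometry $\iota\colon K\to K'$ induces a trace-preserving embedding $\cA_K\to\cA_{K'}$ that fixes $\cA$ and sends $S(h)$ to $S(\iota h)$. Finally, for $a_1,\dots,a_n\in\cA$,
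\begin{equation}\label{eq.wick}
\tau\big(S(h_1)a_1\cdots S(h_n)a_n\big)=\sum_\pi\ \prod_{\{p,q\}\in\pi}\ip{h_p,h_q}\ \prod_B\tau\Big(\prod_{p\in B}a_p\Big).
\end{equation}
Here the word is written around a circle, and $\pi$ runs over the noncrossing pairings of the $S(h_p)$, drawn as chords. The index $B$ runs over the regions cut out by the chords, and the last product is over the $a_p$ bordering $B$, in cyclic order \cite[Theorem 14.4]{NS}.

\subsection{Random matrix theory}

The form $\ip{\cdot,\cdot}$ makes $\HN$ a Euclidean space, and gradients refer to this structure. The symbol $\norm{\cdot}$ on $\HN$ always denotes the operator norm. The GUE tuple $G=G^N$ is the centered Gaussian vector in $\HN$ with covariance $N^{-2}\id$. Let $\zeta$ denote a standard semicircular $d$-tuple free from the algebra under consideration. For $A,B\in\M_N(\C)$,
\begin{equation}\label{eq.magic}
\begin{gathered}
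\E\tr_N(G_iAG_jB)=\delta_{ij}\tr_N(A)\tr_N(B)=\tau(\zeta_iA\zeta_jB),\\
\E\big[\tr_N(G_iA)\tr_N(G_jB)\big]=\delta_{ij}N^{-2}\tr_N(AB),\qquad \tau(\zeta_iA)=0 .
\end{gathered}
\end{equation}

\section{Noncommutative smooth functions and their derivatives}\label{sec.smooth}

\subsection{The spaces \texorpdfstring{$\cC^r$}{Cr}}\label{sec.spaces}

A \emph{trace polynomial} is a linear combination of expressions $A_0\tr(A_1)\cdots\tr(A_n)$, where the $A_l$ are words and the formal symbol $\tr$ satisfies $\tr(AB)=\tr(BA)$ and $\tr(1)=1$. It is \emph{scalar} if $A_0=1$ in every term.

We recall the seminorms of \cite[\S3]{JNP}. Let $f$ be a trace polynomial in $X_1,\dots,X_d$, and let $j_0\geq0$ and $j_1,\dots,j_n\geq1$ have sum $j$. The tensor
\begin{equation}\label{eq.JNP}
\widetilde\partial^{(j_n)}\cdots\widetilde\partial^{(j_1)}\partial^{(j_0)}f
\end{equation}
is built as follows. Apply the free difference quotient of order $j_0$ to the untraced word. Then, for $l=1,\dots,n$, sum over the choice of an unused factor $\tr(A)$, and replace that factor by the difference quotient of order $j_l-1$ of the cyclic gradient of $A$. Record the indices of the differentiated variables in $(\ell^1_d)^{\otimes j}$.

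Evaluate the $j+1$ resulting factors at tuples $x^0,\dots,x^j\in\cA^d_{\sa}$ having the same law, and take the norm in the projective tensor product $(\ell^1_d)^{\pot j}\pot\cA^{\pot(j+1)}$. The seminorm $\norm{f}_{j,R}$ is the supremum of this quantity over all $(j_0,\dots,j_n)$, all $\cA$, and all such tuples of norm at most $R$. One sets $\norm{f}_{\cC^r,R}=\max_{j\leq r}\norm{f}_{j,R}$, and $\cC^r$ is the completion for these seminorms with $R<\infty$. The index $R=\infty$ denotes the supremum over $R$.

Let $b=(b_1,\dots,b_d)$ be the gradient of $w=\tr W$; its components are written $\mathbf D_pW$ in \cite{JNP}. If $\partial_i$ and $\widetilde\partial_i$ are the $i$th components of $\partial^{(1)}$ and $\widetilde\partial^{(1)}$, then
\[
\kappa=\max_{1\leq p\leq d}\ \sum_{i=1}^d\Big(\norm{\partial_ib_p}_{0,\infty}+\norm{\widetilde\partial_ib_p}_{0,\infty}\Big),
\]
where the norms are again suprema of projective norms.

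\subsection{Forms}

We collect all the tensors \eqref{eq.JNP} of a given order into one object, and we allow additional noise variables.

Fix $K$. A \emph{label} is a vector $e=(v,h)$ of $\mathsf E=\C^d\oplus K_\C$, normed by $\norm{v}_1+\norm{h}$. We use \emph{letters} $X_1,\dots,X_d$ and $Z(h)$, and \emph{marks} $Y_a(e)$ for $a\geq0$. The symbols $Z(h)$ and $Y_a(e)$ are linear in $h$ and $e$. Write $\be_1,\dots,\be_d$ for the basis of $\C^d$, and $Y_{a,i}=Y_a(\be_i)$.

\begin{definition}\label{def.form}
A \emph{$j$-form over $K$} is a linear combination of monomials
\[
c\prod_{(a_1\cdots a_l)}\tr\big(Y_{a_1}(e_{a_1})A_{a_1}\cdots Y_{a_l}(e_{a_l})A_{a_l}\big).
\]
The product is over the cycles of a permutation $\sigma\in S_j$, called the \emph{shape}. The \emph{arcs} $A_1,\dots,A_j$ are words in the letters, and $c$ is a product of traces of such words. The \emph{value} of the monomial at $x\in\cA^d_{\sa}$ is
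\[
c(x,S)\bigotimes_{a=1}^j\big(e_a\otimes A_a(x,S)\big),
\]
placed in the summand $\sigma$ of the $\ell^1$ direct sum $\bigoplus_{\sigma\in S_j}(\mathsf E\pot\cA_K)^{\pot j}$. We extend this linearly, and write $|P|_x$ for the norm of the value of $P$.

An \emph{operator-valued $j$-form} is a trace polynomial $P$ such that $\tr(Y_{0,1}P)$ is a form in the marks $Y_0,\dots,Y_j$. We identify $P$ with the latter form. For tuples, $|\cdot|_x$ is the maximum over the components.
\end{definition}

We call $0$-forms \emph{functions}. The value of a function $f$ is $f(x):=f(x,S)$, which is a number if $f$ is scalar and an element of $\cA_K$ in general. Marks are renumbered without comment.

Let $D$ be the derivation that sends $X_i$ to $Y_{j+1,i}$ and $Z(h)$ to $Y_{j+1}(0,h)$, acting both inside and outside the traces. It turns $j$-forms into $(j+1)$-forms. Define $D_X$ in the same way, except that $D_XZ(h)=0$. Put
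\[
[P]_{r,R}=\max_{0\leq i\leq r}\ \sup_{\cA}\ \sup_{\norm{x}\leq R}|D^iP|_x,\qquad [P]_r=\sup_{R>0}\,[P]_{r,R},\qquad [P]_{-1}=0 .
\]
Let $\cN^r(K)$, or just $\cN^r$, denote the separated completion of the forms of a given type for the seminorms $[\cdot]_{r,R}$. It is a Fr\'echet space, and continuity and integrals always refer to its topology. The quantity $[\cdot]_r$ may be infinite, and it is lower semicontinuous.

If $f\in\cN^r$ is a function, then $x\mapsto f(x)$ is $C^r$ on $\cA^d_{\sa}$, and its Fr\'echet derivatives satisfy
\begin{equation}\label{eq.frechet}
\norm{\dd^jf(x)[y_1,\dots,y_j]}\leq|D^jf|_x\,\norm{y_1}\cdots\norm{y_j} .
\end{equation}
Indeed, for a trace polynomial the derivative is obtained by substituting $y_a$ for $Y_a$ in $D_X^jf$. The general case follows by locally uniform convergence.

Reversing words and conjugating coefficients and labels defines an involution, which preserves the seminorms and commutes with $D$. From now on, ``self-adjoint'' means fixed by this involution. Such elements are limits of self-adjoint trace polynomials.

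\begin{lemma}\label{lem.compare}
For a trace polynomial $f$ in $X_1,\dots,X_d$,
\[
\norm{f}_{j,R}\leq\sup_\cA\sup_{\norm{x}\leq R}|D^jf|_x\leq(j+1)!\,\norm{f}_{j,R} .
\]
Hence $\cC^r$ is the space of functions in $\cN^r(0)$, with equivalent seminorms.
\end{lemma}

\begin{proof}
Fix one of the $(j+1)!$ shapes of $\tr(Y_{0,1}D^jf)$. Let $j_0+1$ be the length of the cycle through $0$, and let $j_1,\dots,j_n$ be the lengths of the other cycles. Placing the marks in $f$ according to this shape is exactly the recipe for \eqref{eq.JNP}. So the corresponding component of $D^jf$ is that tensor, up to the order of its factors, and every tensor \eqref{eq.JNP} occurs in this way.

If $x^a$ has the same law as $x^0$, there is a trace-preserving embedding $W^*(x^0)\to\cA$ sending $x^0$ to $x^a$. Applying these embeddings to the factors does not increase the projective norm. Thus the supremum defining $\norm{f}_{j,R}$ is unchanged if we require $x^0=\dots=x^j$.
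\end{proof}

\subsection{Stability under rewiring and composition}

\begin{definition}
A \emph{rewiring} is a linear map from forms over $K$ to forms over $K'$ which, on the monomials of each shape, either vanishes or follows a recipe of the following kind, depending only on the shape.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item In each arc, and in $c$, replace $Z(h)$ by $Z(\iota h)$. The isometry $\iota\colon K\to K'$ may depend on the arc.
\item Erase some marks, and multiply by a multilinear functional of their labels of norm at most $1$. Apply a linear contraction to each remaining label.
\item Concatenate the arcs and the remaining marks into traces, using each exactly once.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.rewire}
If $\Lambda$ is a rewiring, then $|D^i\Lambda P|_x\leq|D^iP|_x$ for all $i\geq0$.
\end{lemma}

\begin{proof}
On values, (i) applies a trace-preserving embedding to each factor, and (iii) multiplies factors and applies $\tau$ to some of the products. These operations and (ii) are contractive on elementary tensors, hence for the projective norm. This proves the case $i=0$.

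The letters of a monomial $P$ correspond bijectively to those of $\Lambda P$. The shape of a term of $DP$ records the shape of $P$ and the arc that received the new mark, or else that the mark fell in $c$. Therefore $D\Lambda=\Lambda'D$, where $\Lambda'$ follows the recipe of $\Lambda$, carries the new mark along with its arc (or with $c$), and applies the corresponding map $\id\oplus\iota$ to its label. Since $\Lambda'$ is a rewiring, the lemma follows by induction.
\end{proof}

For example, $D_XP$ is a rewiring of $DP$, and $\tr f$ is a rewiring of $f$. The gradient of a scalar function $F$ is defined by $D_XF=\sum_p\tr(Y_{1,p}\nabla_pF)$, and the lemma gives
\[
[\nabla F]_{r,R}\leq[D_XF]_{r,R}\leq d\,[\nabla F]_{r,R} .
\]
For $b=\nabla w$, the two shapes of $Db_p$ carry the tensors $(\partial_ib_p)_i$ and $(\widetilde\partial_ib_p)_i$. The hypotheses of Theorem \ref{thm.main} therefore imply
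\begin{equation}\label{eq.hyp}
w\in\cN^{4k+7}(0),\qquad [b]_{4k+6}<\infty,\qquad [Db]_0\leq\kappa<1 .
\end{equation}
This is all we shall use. Replacing $W$ by $(W+W^*)/2$ affects neither its values nor \eqref{eq.hyp}, so we may take $w$ and $b$ to be self-adjoint in our sense.

We turn to composition. Let $P$ be an $n$-form over $K_1$, scalar or operator-valued. Let $f$ be a self-adjoint $d$-tuple of functions over $K_2$, and let $g_1,\dots,g_n$ be $d$-tuples of operator-valued forms over $K_2$ with disjoint sets of marks. The substitutions $X_i\mapsto f_i$ and $Y_a(v,h)\mapsto\sum_iv_ig_{a,i}$ produce a form $P(f)[g_1,\dots,g_n]$ over $K_1\oplus K_2$. For $n=0$ we write it as $P\circ f$.

\begin{lemma}[Chain rule]\label{lem.chain}
This operation extends to a jointly continuous operation on the spaces $\cN^r$, and
\begin{equation}\label{eq.comp}
\big[P(f)[g_1,\dots,g_n]\big]_r\leq C\,(1+[Df]_{r-1})^r\,[P]_r\prod_a[g_a]_r .
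\end{equation}
If $n=1$, then also
\begin{equation}\label{eq.top}
\big[D^r(P(f)[g])\big]_0\leq[P]_0\,[D^rg]_0+C\,(1+[Df]_{r-1})^r\,[P]_r\,[g]_{r-1} .
\end{equation}
For a function $F\in\cN^{r+1}$, the following identities hold in $\cN^r$, for $f\in\cN^{r+1}$ and for $f,f'\in\cN^r$ respectively:
\begin{equation}\label{eq.ids}
D_X(F\circ f)=(D_XF)(f)[D_Xf],\qquad F\circ f-F\circ f'=\int_0^1(D_XF)\big(f'+\theta(f-f')\big)[f-f']\,d\theta .
\end{equation}
If $K_1=0$, the first identity also holds with $D$ in place of $D_X$.
\end{lemma}

\begin{proof}
Start with trace polynomials, for which \eqref{eq.ids} is elementary. Allow each $g_a$ to be any linear map from labels to operator-valued forms, with $|g_a|_x=\sup_{\norm e\leq1}|g_a(e)|_x$. For a $d$-tuple this agrees with the earlier norm. The value of $P(f)[g_1,\dots,g_n]$ at $x$ is computed from the value of $P$ at $f(x)\in\cA_{K_2}^d$ and the values of the $g_a$ at $x$. On elementary tensors, the computation only multiplies arcs and applies $\tau$ to some products, using each arc once. Hence
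\[
\big|P(f)[g_1,\dots,g_n]\big|_x\leq|P|_{f(x)}\prod_a|g_a|_x .
\]
Let $\hat f$ be the linear map $(v,h)\mapsto\sum_iv_if_i+Z(h)$. Then $|D^m\hat f|_x\leq1+|D^mf|_x$ for $m\geq1$. By the Leibniz rule, $D^j(P(f)[g_1,\dots,g_n])$ is a sum of boundedly many terms
\[
(D^lP)(f)\big[D^{i_1}g_1,\dots,D^{i_n}g_n,D^{m_1}\hat f,\dots,D^{m_l}\hat f\,\big],\qquad m_1,\dots,m_l\geq1,\quad\sum i_a+\sum m_a=j .
\]
When $n=1$, exactly one term has $i_1=j$, namely $P(f)[D^jg]$. This proves \eqref{eq.comp} and \eqref{eq.top} in local form: the seminorm of $P$ is taken at any radius $R'>[f]_{0,R}$, and all the others at radius $R$.

For a fixed polynomial $P$, the second identity in \eqref{eq.ids} remains valid with additional arguments $g_a$. With the local estimate, it shows that $(f,g)\mapsto P(f)[g]$ is Lipschitz on bounded sets for $[\cdot]_{r,R}$. The local estimate also shows that approximating $P$ in $\cN^r$ approximates this map uniformly on bounded sets. The continuous extension follows, and the identities and local estimates pass to the limit. Finally, let $R\to\infty$.
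\end{proof}

\section{The expansion of the Laplacian}\label{sec.expansion}

\subsection{A splitting identity}

Consider forms whose labels lie in $\C^d$. For a word $M$ in letters and marks, let $\overline{\tr M}$ be the right side of \eqref{eq.wick}, with $Z(h)$ in the role of $S(h)$, the subwords between them in the role of the $a_p$, and $\tr$ in place of $\tau$. Extend this multiplicatively and linearly to forms, and set $\tr(Y_{0,1}\overline P)=\overline{\tr(Y_{0,1}P)}$ for operator-valued forms. Thus $\overline P$ is a form without noise. The operation commutes with the involution, and $D\overline P=\overline{D_XP}$. For a function, \eqref{eq.wick} gives
\[
\overline f(x)=E_\cA f(x).
\]
We take the last formula as the definition of $\overline f$ when $f\in\cN^r$. Then $\overline f$ is $C^r$ and satisfies \eqref{eq.frechet}. It commutes with trace-preserving embeddings, because it is a locally uniform limit of trace polynomials. If $F$ is scalar, then $\overline F(x)=F(x)$ depends only on the law of $x$, and its gradient is $\overline{\nabla F}$.

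Let $P$ be a $j$-form over $K$, with $j\geq1$ and labels in $\C^d$, and let $0\leq\rho\leq1$. Write $h^0,\dots,h^j$ for the copies of $h\in K$ in $K^{j+1}$. Define $P^{(\rho)}$ by the replacements
\begin{equation}\label{eq.copies}
Z(h)\mapsto Z\big(\sqrt\rho\,h^0+\sqrt{1-\rho}\,h^a\big)\ \text{ in the arc }A_a,\qquad Z(h)\mapsto Z(h^0)\ \text{ in }c .
\end{equation}
To define $\Sigma_\rho P$, choose two letters $Z(h)$ and $Z(h')$ in different arcs of the same cycle, and cut that cycle:
\[
\tr\big(Z(h)\,M\,Z(h')\,M'\big)\mapsto\ip{h,h'}\tr(M)\tr(M') .
\]
Apply \eqref{eq.copies} to the remaining letters, according to their position in $P$, and sum over all unordered pairs of letters that could be chosen. Put $\Sigma P=\int_0^1\Sigma_\rho P\,d\rho$. The integrand stays in a finite-dimensional space of $j$-forms.

\begin{lemma}\label{lem.split}
With this notation,
\[
\overline P=\sum_{n=0}^{j-1}\overline{(\Sigma^nP)^{(0)}},\qquad\big|D^i\big((\Sigma^nP)^{(0)}\big)\big|_x\leq|D^{i+2n}P|_x,\qquad\big|\overline{P^{(0)}}\big|_x\leq|P|_x .
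\]
\end{lemma}

\begin{proof}
For a monomial $P$, write $\overline P=\sum_\pi P_\pi$, where $\pi$ is a choice of a noncrossing pairing in each trace. Let $\nu(\pi)$ be the number of chords joining two different arcs. The replacement \eqref{eq.copies} multiplies the weight of each such chord by $\rho$ and leaves the other weights unchanged. The noncrossing pairings that contain a given chord correspond to the noncrossing pairings of the two pieces obtained by cutting along it, and the regions are the same. Hence
\[
\overline{P^{(\rho)}}=\sum_\pi\rho^{\nu(\pi)}P_\pi,\qquad\overline{\Sigma_\rho P}=\sum_\pi\nu(\pi)\rho^{\nu(\pi)-1}P_\pi .
\]
Integration gives $\overline P=\overline{P^{(0)}}+\overline{\Sigma P}$. The two chosen letters lie in different arcs, so both $M$ and $M'$ contain a mark. Thus $\Sigma$ increases the number of cycles of the shape by one. It follows that $\Sigma^jP=0$, and iteration proves the identity.

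The form $P^{(0)}$ is a rewiring of $P$. The form $\Sigma_\rho P$ is a rewiring of $D^2P$: keep the shapes in which the two new marks fall in arcs $a<a'$ of one cycle of $P$, and erase these marks with the functional $\ip{h,h'}$. So the first inequality follows from Lemma \ref{lem.rewire}.

In $\overline{P^{(0)}}$ no chord leaves an arc. This form therefore arises from $P$ by replacing each $A_a$ by $\overline{A_a}$ and $c$ by $\overline c$. Its value is obtained from that of $P$ by applying $E_\cA$ to every arc, which gives the second inequality.
\end{proof}

\subsection{Two consequences}

The first consequence is the counterpart of the result on conditional expectations in \cite[\S3]{JNP}, with the same loss of derivatives.

\begin{proposition}\label{prop.average}
The map $f\mapsto\overline f$ is continuous from the functions in $\cN^{3r}(K)$ to $\cC^r$, and $[\overline f]_{r,R}\leq(r+1)[f]_{3r,R}$.
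\end{proposition}

\begin{proof}
For a trace polynomial $f$, apply Lemma \ref{lem.split} to the $(j+1)$-form $\tr(Y_{0,1}D_X^jf)$. This gives $|D^j\overline f|_x\leq\sum_{n=0}^j|D^{j+2n}f|_x$. Conclude by density.
\end{proof}

Let $\Psi\in\cN^1(K)^d$ be a self-adjoint tuple of functions, and let $\psi=\overline\Psi$. Define
\[
\Div_N\psi(H)=\E\,\ip{\dd\psi(H)[G],G}\quad(H\in\HN),\qquad\Div_\infty\psi(x)=\ip{\dd\psi(x)[\zeta],\zeta}\quad(x\in\cA^d_{\sa}).
\]
The second derivative is computed in $\cA_{\R^d}$. The first expression is $N^{-2}$ times the Euclidean divergence. By \eqref{eq.frechet}, both are continuous in $\Psi\in\cN^1$ at each point.

\begin{proposition}\label{prop.theta}
There is a continuous real-linear map $\Theta$ from self-adjoint $d$-tuples of functions in $\cN^{r+3}(K)$ to self-adjoint scalar functions in $\cN^r(K^9)$ such that $[\Theta\Psi]_{r,R}\leq2d\,[\Psi]_{r+3,R}$ and, for every $N$,
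\begin{equation}\label{eq.theta}
\Div_N\overline\Psi=\Div_\infty\overline\Psi+N^{-2}\,\Theta\Psi\qquad\text{on }\HN .
\end{equation}
\end{proposition}

\begin{proof}
By density, we may assume that $\Psi$ is a tuple of trace polynomials. Let $\sm$ be the rewiring of $2$-forms that kills the shape with one cycle and acts on the other by
\[
c\,\tr\big(Y_1(v,h)A\big)\tr\big(Y_2(v',h')B\big)\mapsto\Big(\sum_iv_iv_i'\Big)\,c\,\tr(AB).
\]
Put $Q=\sum_p\tr(Y_{2,p}\,D_X\Psi_p)$. Substituting $y_1,y_2$ for the marks of $\overline Q$ gives $\ip{\dd\overline\Psi[y_1],y_2}$. So \eqref{eq.magic} yields
\[
\Div_N\overline\Psi-\Div_\infty\overline\Psi=N^{-2}\,\sm\overline Q\qquad\text{on }\HN .
\]
By Lemma \ref{lem.split}, $\overline Q=\overline{Q'}$, where $Q'=Q^{(0)}+(\Sigma Q)^{(0)}$ is regarded as a form over $K^9$. In each monomial of $Q'$, the two arcs $A$ and $B$ involve orthogonal copies of the noise. Hence $\overline{\tr(AB)}=\tr(\overline A\,\overline B)$, and therefore $\sm\overline{Q'}=\overline{\sm Q'}$.

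Let $\Theta\Psi$ be the self-adjoint part of $\sm Q'$. Both divergences are real, so \eqref{eq.theta} holds. By Lemmas \ref{lem.rewire} and \ref{lem.split},
\[
|D^i\Theta\Psi|_x\leq|D^iQ|_x+|D^{i+2}Q|_x\leq d\,\big(|D^{i+1}\Psi|_x+|D^{i+3}\Psi|_x\big).\qedhere
\]
\end{proof}

\section{Analysis of the free Langevin equation}\label{sec.SDE}

\subsection{An integral equation}

The next lemma will give both the Langevin solution and the limiting transport map.

\begin{lemma}\label{lem.volterra}
Let $\lambda\geq0$, and let $I$ be $[0,1]$ or $[0,\infty)$. Let $t\mapsto\xi_t\in\cN^r(K)^d$ and $t\mapsto\beta_t\in(\cC^{r+1})^d$ be continuous families of self-adjoint tuples of functions on $I$, with $[D\xi_t]_{r-1}$ and $[\beta_t]_{r+1}$ bounded. Put $M=\sup_t[D\beta_t]_0$, and assume $M<\lambda$ if $I$ is unbounded. Then
\[
U_t=\xi_t-\int_0^te^{-\lambda(t-u)}\,\beta_u\circ U_u\,du
\]
has a continuous self-adjoint solution in $\cN^r(K)^d$ with $\sup_t[U_t-\xi_t]_r<\infty$. If $\beta$ depends jointly continuously on a parameter $s\in[0,1]$, with bounds uniform in $s$, then so does $U$.
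\end{lemma}

\begin{proof}
Let $U^{n}$ be the Picard iterates, with $U^0=\xi$. They are continuous by Lemma \ref{lem.chain}. The function $\gamma(t)=1+M\int_0^te^{(M-\lambda)u}\,du$ satisfies
\[
\gamma(t)=1+M\int_0^te^{-\lambda(t-u)}\gamma(u)\,du .
\]
Both $\gamma(t)$ and $\int_0^te^{-\lambda u}\,du$ are bounded on $I$.

We claim that $[D^jU^n_t]_0\leq C_j\gamma(t)$ for $1\leq j\leq r$, uniformly in $n$. Suppose this is known for the orders below $j$. Applying \eqref{eq.top} to $D^{j-1}\big((D\beta_u)(U^n_u)[DU^n_u]\big)$ gives
\[
[D^jU^{n+1}_t]_0\leq C_j+M\int_0^te^{-\lambda(t-u)}[D^jU^n_u]_0\,du ,
\]
with $C_j\geq\sup_t[D^j\xi_t]_0$ independent of $n$. The claim follows by induction on $n$.

Now \eqref{eq.comp} gives $[U^n_t-\xi_t]_r\leq C$. Together with \eqref{eq.ids}, it also gives
\[
[U^{n+1}_t-U^n_t]_r\leq C\int_0^t[U^n_u-U^{n-1}_u]_r\,du .
\]
Hence $[U^{n+1}_t-U^n_t]_r\leq C(Ct)^n/n!$. The iterates converge locally uniformly in $t$ and uniformly in $s$, and the limit has the stated properties.
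\end{proof}

\subsection{Estimates for large times}

Let $K_0=L^2(\R_+;\R^d)$ and $q_t(u)=\sqrt2\,e^{-(t-u)}\mathbf 1_{u\leq t}$, so that $\norm{q_t}^2=1-e^{-2t}$. For $s\in[0,1]$, consider
\begin{equation}\label{eq.langevin}
U_t=\xi_t-s\int_0^te^{-(t-u)}\,b\circ U_u\,du,\qquad\xi_{t,i}=e^{-t}X_i+Z(q_t\be_i).
\end{equation}
This is the free Langevin equation $dU_t=-(U_t+s\,b(U_t))\,dt+\sqrt2\,dS_t$ after variation of constants, but we need no free stochastic calculus. Put $\alpha=(1-\kappa)/2$.

\begin{proposition}\label{prop.langevin}
Equation \eqref{eq.langevin} has a self-adjoint solution $U_t=U^s_t\in\cN^{4k+5}(K_0)^d$, jointly continuous in $(s,t)$, such that
\[
[DU_t]_{4k+4}\leq C,\qquad[D_XU_t]_{4k+4}\leq Ce^{-\alpha t} .
\]
\end{proposition}

\begin{proof}
The map $t\mapsto\xi_t$ is continuous, $[D\xi_t]_0\leq2$, and $D^2\xi_t=0$. By \eqref{eq.hyp}, Lemma \ref{lem.volterra} applies with $\lambda=1$ and $M\leq\kappa$. It gives the solution and the first bound.

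For the second bound, differentiate \eqref{eq.langevin}:
\[
D_XU_t=e^{-t}D_XX-s\int_0^te^{-(t-u)}(Db)(U_u)[D_XU_u]\,du .
\]
Let $0\leq i\leq4k+4$, and suppose that $[D_XU_t]_{i-1}\leq Ce^{-\alpha t}$, which is vacuous for $i=0$. By \eqref{eq.top}, the bounded function $a(t)=[D^iD_XU_t]_0$ satisfies
\[
a(t)\leq e^{-t}+\int_0^te^{-(t-u)}\big(\kappa\,a(u)+Ce^{-\alpha u}\big)\,du .
\]
Thus $A=\sup_{t\leq t_0}e^{\alpha t}a(t)$ satisfies $A\leq1+(\kappa A+C)/(1-\alpha)$. Since $\kappa<1-\alpha$, this bounds $A$ independently of $t_0$, and the induction is complete.
\end{proof}

\subsection{The free Poisson equation}

For $N\leq\infty$, define
\[
L^N_s\phi(x)=\Div_N\nabla\phi(x)-\ip{x+s\,b(x),\nabla\phi(x)},\qquad L_s=L_s^\infty .
\]

\begin{proposition}\label{prop.poisson}
Let $1\leq r\leq4k+4$, and let $F\in\cN^{r+1}(K)$ be a self-adjoint scalar function with $[\nabla F]_r<\infty$. Then
\[
\cR_sF=\int_0^\infty\nabla(F\circ U^s_t)\,dt
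\]
is a self-adjoint element of $\cN^r(K\oplus K_0)^d$, and $[\cR_sF]_r\leq C[\nabla F]_r$. On each $\cA^d_{\sa}$, the field $\overline{\cR_sF}$ is the gradient of a function $\phi$ satisfying
\[
L_s\phi=-F+\mathrm{const}.
\]
If $s\mapsto F_s$ is continuous and $[\nabla F_s]_r$ is bounded, then $s\mapsto\cR_sF_s$ is continuous.
\end{proposition}

\begin{proof}
By \eqref{eq.ids}, \eqref{eq.comp} and Proposition \ref{prop.langevin},
\[
[\nabla(F\circ U_t)]_r\leq Ce^{-\alpha t}[\nabla F]_r .
\]
This proves the convergence of the integral, the bound, and the continuity in $s$. Let $\phi_t(x)=(F\circ U_t)(x)$, which is a $C^2$ function of $x$. Then $|\phi_t(x)-\phi_t(0)|\leq Ce^{-\alpha t}[\nabla F]_r\norm{x}$, and $\overline{\cR_sF}$ is the gradient of
\[
\phi=\int_0^\infty\big(\phi_t-\phi_t(0)\big)\,dt .
\]

Fix $x\in\cA^d_{\sa}$ and $\eta>0$, and put $y_t=U_t(x)\in\cA_{K_0}^d$. This path solves the evaluated equation \eqref{eq.langevin}, whose solution is unique because $b$ is Lipschitz in operator norm. By Picard iteration, $y_\eta$ lies in the algebra generated by $\cA$ and the noise supported in $[0,\eta]$. Since $q_{\eta+t}=e^{-t}q_\eta+q_t(\cdot-\eta)\mathbf 1_{[\eta,\infty)}$, the path $t\mapsto y_{\eta+t}$ solves the same equation, started at $y_\eta$ and driven by the shifted noise. That noise is free from $y_\eta$. By uniqueness,
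\[
\phi_{t+\eta}(x)=\phi_t(y_\eta).
\]
As $\eta\downarrow0$, equation \eqref{eq.langevin} gives, in operator norm,
\[
y_\eta=x+(1-e^{-2\eta})^{1/2}\zeta-\eta\,\big(x+s\,b(x)\big)+o(\eta),
\]
where $\zeta_i=S(q_\eta\be_i)/\norm{q_\eta}$ is a standard semicircular tuple free from $\cA$. We have $\ip{\nabla\phi_t(x),\zeta}=0$ because $\nabla\phi_t(x)\in\cA^d$. Taylor's formula at $x$ therefore yields
\[
\phi_{t+\eta}(x)=\phi_t(x)+\eta\,L_s\phi_t(x)+o(\eta).
\]
Both $\phi_t(x)$ and its right derivative $L_s\phi_t(x)$ are continuous in $t$. Hence
\[
\phi_t(x)-F(x)=\int_0^tL_s\phi_u(x)\,du .
\]
As $t\to\infty$, the right side tends to $L_s\phi(x)$. So $\phi_t(x)$ converges, and its limit does not depend on $x$ because $\phi_t(x)-\phi_t(0)\to0$.
\end{proof}

\section{Construction of the transport maps}\label{sec.transport}

\subsection{The transport map in finite dimension}

This subsection is classical. Fix $N$ and $s$, and let $\mu_s$ be the probability measure on $\HN$ with density proportional to $\exp\big(-N^2(\frac12\ip{H,H}+s\,w(H))\big)$. Thus $\mu_0$ is the law of $G^N$, and $\mu_1=\mu^N_V$. If $B$ is a standard Brownian motion in $\HN$, the diffusion
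\[
d\cX_t=-\big(\cX_t+s\,b(\cX_t)\big)\,dt+\sqrt2\,N^{-1}dB_t,\qquad\cX_0=H,
\]
has generator $L^N_s$ and is reversible for $\mu_s$. Let $\sP_t$ be its semigroup. For a $C^1$ function $g$ on $\HN$ with bounded gradient, put
\[
\cR^N_sg=\int_0^\infty\nabla\sP_tg\,dt .
\]

\begin{proposition}\label{prop.matrix}
Let $g$ be such a function.
\begin{enumerate}[label=(\roman*),font=\normalfont,itemsep=0pt]
\item $\sup_H\norm{\cR^N_sg(H)}\leq(1-\kappa)^{-1}\sup_H\norm{\nabla g(H)}$.
\item If $\phi\in C^2(\HN)$ has bounded first and second derivatives and $L^N_s\phi=-g+\mathrm{const}$, then $\nabla\phi=\cR^N_sg$.
\item The equation $\partial_sT^{(N)}_s=-(\cR^N_sw)\circ T^{(N)}_s$ with $T^{(N)}_0=\id$ has a unique solution on $[0,1]$, and $T^{(N)}_s$ pushes $\mu_0$ forward to $\mu_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The derivative $J_t$ of $H\mapsto\cX_t$ and its Euclidean adjoint satisfy
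\[
\partial_tJ_t=-\big(1+s\,\dd b(\cX_t)\big)J_t,\qquad\partial_tJ_t^*=-J_t^*\big(1+s\,\dd b(\cX_t)\big),
\]
since the Hessian $\dd b$ is symmetric. By \eqref{eq.frechet} and \eqref{eq.hyp}, $\dd b$ has norm at most $\kappa$ as a map on $(\HN,\norm{\cdot})$. Gr\"onwall's inequality, applied to $e^tJ_t$ and $e^tJ_t^*$, shows that $J_t$ and $J_t^*$ have norm at most $e^{-(1-\kappa)t}$ on that space. Since $\nabla\sP_tg=\E[J_t^*\nabla g(\cX_t)]$, we obtain
\begin{equation}\label{eq.gradient}
\sup_H\norm{\nabla\sP_tg(H)}\leq e^{-(1-\kappa)t}\sup_H\norm{\nabla g(H)} .
\end{equation}
This proves (i).

For (ii), It\^o's formula gives $\sP_t\phi-\phi=-\int_0^t\sP_ug\,du+t\cdot\mathrm{const}$. Take gradients and let $t\to\infty$, using \eqref{eq.gradient}.

For (iii), differentiate the equation for $J_t^*$ with respect to $H$. As $\dd^2b$ is bounded, variation of constants bounds the derivative of $J_t^*$ by
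\[
C\int_0^te^{-(1-\kappa)(t-u)}e^{-2(1-\kappa)u}\,du\leq Ce^{-(1-\kappa)t}.
\]
Hence $v_s=-\cR^N_sw=-\int_0^\infty\E[J_t^*b(\cX_t)]\,dt$ is bounded, jointly continuous in $(s,H)$, and Lipschitz in $H$ uniformly in $s$. In particular, its flow is well defined.

By \eqref{eq.gradient} and invariance, $\sP_tw\to\mu_s(w)$ locally uniformly. For $f\in C_c^\infty(\HN)$, reversibility and integration by parts then give
\[
\frac{d}{ds}\mu_s(f)=-N^2\operatorname{Cov}_{\mu_s}(f,w)=N^2\int_0^\infty\mu_s\big(L^N_sf\cdot\sP_tw\big)\,dt=\mu_s\big(\ip{\nabla f,v_s}\big).
\]
This is the continuity equation. For a bounded velocity field that is Lipschitz in space uniformly in time, every weakly continuous curve of probability measures solving it is the pushforward of its initial value by the flow \cite[Proposition 8.1.8]{AGS}.
\end{proof}

\subsection{Expansion of the velocity field}

Write $\eps=N^{-2}$.

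\begin{proposition}\label{prop.velocity}
For $0\leq m\leq k$, there are self-adjoint $\psi^m_s\in(\cC^{k+1-m})^d$, continuous in $s$ and with $[\psi^m_s]_{k+1-m}\leq C$, such that for all $N\geq1$,
\begin{equation}\label{eq.velocity}
\sup_{H\in\HN}\Big\lVert\cR^N_sw(H)-\sum_{m=0}^k\eps^m\psi^m_s(H)\Big\rVert\leq C\eps^{k+1} .
\end{equation}
\end{proposition}

\begin{proof}
Starting from $F^0_s=w$, define for $0\leq m\leq k$
\[
\Psi^m_s=\cR_sF^m_s,\qquad F^{m+1}_s=\Theta\Psi^m_s,\qquad\psi^m_s=\overline{\Psi^m_s} .
\]
By \eqref{eq.hyp}, Propositions \ref{prop.poisson} and \ref{prop.theta}, and induction,
\[
\Psi^m_s\in(\cN^{4(k+1-m)})^d,\qquad F^{m+1}_s\in\cN^{4(k-m)+1} .
\]
These are self-adjoint and continuous in $s$, and the corresponding global norms $[\cdot]_r$ are bounded in $s$. Proposition \ref{prop.average} then gives the stated properties of $\psi^m_s$.

On $\HN$, write $\psi^m_s=\nabla\phi^m$ as in Proposition \ref{prop.poisson}. By that proposition and \eqref{eq.theta},
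\[
L^N_s\phi^m=-F^m_s+\eps F^{m+1}_s+\mathrm{const}.
\]
The sum telescopes:
\[
L^N_s\sum_{m=0}^k\eps^m\phi^m=-w+\eps^{k+1}F^{k+1}_s+\mathrm{const}.
\]
By Proposition \ref{prop.matrix}(ii), the difference in \eqref{eq.velocity} equals $\eps^{k+1}\cR^N_sF^{k+1}_s$. By Proposition \ref{prop.matrix}(i), its norm is at most $\eps^{k+1}(1-\kappa)^{-1}[F^{k+1}_s]_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

Take $T^{(N)}=T^{(N)}_1$, which is a transport map by Proposition \ref{prop.matrix}(iii).

\medskip\noindent\textbf{Step 1: the coefficients.}
Lemma \ref{lem.volterra}, with $\lambda=0$, $r=k$ and $\xi=X$, gives a continuous self-adjoint family $T^0_s\in(\cC^k)^d$ such that
\[
T^0_s=X-\int_0^s\psi^0_u\circ T^0_u\,du,\qquad[T^0_s-X]_k\leq C .
\]
For $1\leq m\leq k$, we define $T^m_s$ recursively by
\begin{equation}\label{eq.hierarchy}
T^m_s=-\int_0^s\ \sum_{n,j\geq0}\ \sum_{\substack{a_1,\dots,a_j\geq1\\ n+a_1+\dots+a_j=m}}\frac1{j!}\,(D^j\psi^n_u)(T^0_u)\big[T^{a_1}_u,\dots,T^{a_j}_u\big]\,du .
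\end{equation}
In each term $n+j\leq m$, so $D^j\psi^n_u$ belongs to $\cN^{k+1-m}$ and has bounded norm $[\cdot]_{k+1-m}$. The only term containing $T^m$ is $(D\psi^0_u)(T^0_u)[T^m_u]$. By induction on $m$ and Lemma \ref{lem.chain}, the other terms are continuous in $(\cC^{k+1-m})^d$ and bounded for $[\cdot]_{k+1-m}$.

Thus \eqref{eq.hierarchy} is a linear Volterra equation. By \eqref{eq.comp}, the $l$th term of its Neumann series has norm $[\cdot]_{k+1-m}$ at most $C^{l+1}/l!$. It therefore has a continuous self-adjoint solution with $[T^m_s]_{k+1-m}\leq C$. Put $T^m=T^m_1$ for $0\leq m\leq k$. By Lemma \ref{lem.compare}, these functions have the regularity and the bounds stated in the theorem.

\medskip\noindent\textbf{Step 2: the error.}
Fix $N$ and $H\in\HN$, and put
\[
z_s=\sum_{m=0}^k\eps^mT^m_s(H),\qquad\widehat\psi_s=\sum_{n=0}^k\eps^n\psi^n_s .
\]
Then $z_0=H$ and $\norm{z_s-T^0_s(H)}\leq C\eps$. Expand $\psi^n_s(z_s)$ about $T^0_s(H)$ to order $k-n$. By \eqref{eq.frechet}, the remainder is at most $C\eps^{k+1-n}$. So, up to an error $C\eps^{k+1}$, the quantity $\widehat\psi_s(z_s)$ is a polynomial in $\eps$ with bounded coefficients. By Step 1, its coefficient of $\eps^m$ is $-\partial_sT^m_s(H)$ for $0\leq m\leq k$. Combining this with \eqref{eq.velocity}, we get
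\[
\big\lVert\partial_sz_s+\widehat\psi_s(z_s)\big\rVert\leq C\eps^{k+1},\qquad\big\lVert\partial_sT^{(N)}_s(H)+\widehat\psi_s\big(T^{(N)}_s(H)\big)\big\rVert\leq C\eps^{k+1} .
\]
Since $[\psi^n_s]_1\leq C$ for all $n\leq k$, the map $\widehat\psi_s$ is $C$-Lipschitz in operator norm. Gr\"onwall's inequality gives $\norm{T^{(N)}_1(H)-z_1}\leq C\eps^{k+1}$, which is \eqref{eq.main}. \qed

\end{document}
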